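\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Sc}{\Sigma_{\mathrm c}}
\newcommand{\Sr}{\Sigma_{\mathrm r}}
\newcommand{\Si}{\Sigma_{\mathrm i}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Sum}{Sum}

\title{Testing equivalence of deterministic visibly pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An equivalence test is presented for deterministic visibly pushdown
  automata (dvpa), which may carry weights from a commutative
  semifield.  For a fixed input alphabet and two dvpa with at most
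  $n$~states it runs in time~$\Oh(n^4)$, which improves the
  run-time~$\Oh(n^6)$ of the product construction.  The test describes
  what happens between a call and the matching return by equations on
  the unknown remainder of the computation.  Only linearly many of
  these equations need to be kept, and pushing their weights into the
  states identifies the redundant ones in constant time.  This extends
  the test of \textsc{Hopcroft} and \textsc{Karp} for finite automata.
  In addition, a reduction from clique detection shows that, under a
  standard hypothesis, no combinatorial algorithm lowers the
  exponent~$6$ for inclusion.
\end{abstract}

\section{Introduction}

Visibly pushdown automata~\cite{AM04,AM09}, also called input-driven
automata~\cite{Meh80}, are pushdown automata in which the input letter
decides whether the stack grows, shrinks, or stays as it is.  They
model the traces of recursive programs and the validation of streamed
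XML documents.  Whenever such a model is simplified, or a learner
proposes a hypothesis, two deterministic automata have to be compared.
Minimization is of little help here, since it is NP-complete for
dvpa~\cite{GMR20}.  There are subclasses with unique minimal
automata~\cite{AKMV05}, but the translation into them can be
exponential~\cite{CW07}.

The standard equivalence test therefore builds the product of the two
automata and checks it for emptiness~\cite{AM04,AM09}.  Emptiness is
decided in cubic time by computing summaries~\cite{RHS95}, and only a
logarithmic factor has been saved on this~\cite{Cha08}.  For dvpa with
$n$~and~$n'$ states the run-time is thus~$\Oh((nn')^3)$, and we know of
no test with a smaller exponent.  Linear algebra also decides
equivalence, even for nondeterministic automata with weights in a
field~\cite{KMOWW13}, but it works in a space of quadratic dimension.
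For finite automata, in contrast, \textsc{Hopcroft} and
\textsc{Karp}~\cite{HK71} showed long ago that the product can be
avoided.  Their test skips every pair of states that follows from
earlier pairs by transitivity, and so it explores fewer than $n + n'$
pairs instead of~$nn'$.

We show that the product can be avoided for dvpa as well.  The obstacle
is that a summary is shared by all its callers, and two states that
must agree under one pair of stacks need not agree under another.  A
single partition of the states is thus not enough.  We keep one
partition for each pair of entry states, which are the states in which
a call or the whole computation can begin.  We read a summary as a
system of equations whose unknowns stand for the behavior after the
return.  Consequences of such a system remain consequences in every
calling context.  Hence at most $n + n'$ equations per summary suffice,
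and this saving applies to both the caller and the callee.  If the
automata have $p$~and~$p'$ entry states, then we obtain the
run-time~$\Oh(pp'(n + n')^2)$.  This is quartic in general and
quadratic for a bounded number of entry states.

The ingredients have a history.  Treating the lower part of the stack
as a tuple of unknowns, of which each new equation eliminates one, is
familiar from the decidability proofs for general deterministic
pushdown automata~\cite{Sen01,Jan12}.  Our handling of weights is a
form of pushing~\cite{Moh97}, which is known as switching for gain
graphs~\cite{Zas89}.  What we add is the combination with summaries and
the resulting bound.

Secondly, we show that the improvement is specific to equivalence.  We
adapt the reduction from clique detection to pushdown
reachability~\cite{HKP21} to two dvpa.  Under the clique
hypothesis~\cite{ABV15}, inclusion then needs the exponent~$2\omega$,
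where $\omega$~is the exponent of matrix multiplication, and it needs
the exponent~$6$ for combinatorial algorithms.  For equivalence the
same reduction gives $\omega$~and~$3$.  Our test is combinatorial, so
the best such exponent for equivalence lies between $3$~and~$4$ under
the hypothesis.  We do not determine it.

\section{Preliminaries}

We let $[1,k] = \{1, \dotsc, k\}$ and write~$\varepsilon$ for the empty
word.  A pushdown alphabet is a finite set~$\Sigma$ partitioned into
calls~$\Sc$, returns~$\Sr$, and internal letters~$\Si$.  The set~$W$ of
well-matched words is the smallest set that contains~$\varepsilon$ as
well as $ua$~and~$ucvr$ for all $u, v \in W$, $a \in \Si$, $c \in \Sc$,
and $r \in \Sr$.

A commutative semifield is a commutative semiring $(S, +, \cdot, 0, 1)$
whose non-zero elements form a group under multiplication.  Examples
are the \textsc{Boolean} semifield, the tropical semifield, and every
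field.  We never use the addition.  A multiplication, an inversion, and
a test for equality each count as one step, and a weight occupies one
memory cell.\footnote{For finite semifields, and in particular for
  unweighted automata, our bounds are thus ordinary bounds for a
  random-access machine.  For infinite semifields they ignore the
  length of the weights.}

\begin{quote}
  \emph{Throughout, $S$ is a commutative semifield and $\Sigma$ is a
    pushdown alphabet.}
\end{quote}

A \emph{weighted map} on a set~$Q$ is a mapping $f \colon Q \to S
\times Q$.  The composition~$f \mathbin; g$ of two weighted maps
sends~$x$ to~$(st, z)$ if $f(x) = (s, y)$ and $g(y) = (t, z)$.  A
(weighted) \emph{deterministic visibly pushdown automaton} (dvpa) is a
tuple $M = (Q, \Sigma, \Gamma, \delta, \pi, q_0, F)$, where
\begin{itemize}
\item $Q$ is a finite set of states with initial state $q_0 \in Q$,
\item $\Gamma$ is a finite set of stack symbols with $\bot \notin
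  \Gamma$,
\item $\delta$ provides weighted maps on~$Q$, namely $\delta_a$ for all
  $a \in \Si \cup \Sc$ and $\delta_{r,\gamma}$ for all $r \in \Sr$ and
  $\gamma \in \Gamma \cup \{\bot\}$,
\item $\pi$ provides a mapping $\pi_c \colon Q \to \Gamma$ for every $c
  \in \Sc$, and
\item $F \colon Q \to S$ assigns final weights.
\end{itemize}
The automaton starts in~$q_0$ with the empty stack.  In state~$q$, an
internal letter or a call~$a$ yields the weight and the next
state~$\delta_a(q)$, and a call also pushes~$\pi_a(q)$.  A return~$r$
pops the top symbol~$\gamma$ and yields~$\delta_{r,\gamma}(q)$, where
$\gamma = \bot$ if the stack is empty.  The value~$M(w)$ is the product
of the weights obtained while reading~$w$ and the final weight of the
last state.  Missing transitions are modeled by the weight~$0$.  Two
dvpa are \emph{equivalent} if they assign the same value to every word.
An \emph{unweighted} dvpa is one over the \textsc{Boolean} semifield,
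and it recognizes the language $L(M) = \{w \mid M(w) = 1\}$.  We assume
that transitions can be looked up in constant time.

An \emph{entry state} is $q_0$ or a state that occurs in
some~$\delta_c(q)$ with $c \in \Sc$.  A word $w \in W$ neither inspects
nor changes the stack on which it starts, so it induces a weighted
map~$\delta_w$ on~$Q$.  We have $\delta_\varepsilon(q) = (1, q)$,
$\delta_{uv} = \delta_u \mathbin; \delta_v$, and
\begin{equation}
  \label{eq:call}
  \delta_{cvr}(q) = (\delta_c \mathbin; \delta_v \mathbin;
  \delta_{r, \pi_c(q)})(q)
\end{equation}
for all $u, v \in W$, $c \in \Sc$, and $r \in \Sr$.

It suffices to compare dvpa on well-matched words.  To see this, add an
internal copy~$\hat b$ of every call and return~$b$, and let~$\hat w$
be the well-matched word obtained from~$w$ by replacing each unmatched
letter by its copy.  We extend the states and stack symbols of~$M$ by a
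mode in~$\{0, 1, 2\}$, which initially is~$0$.  A call pushes the mode
and sets it to~$2$, and a return restores it.  The copy~$\hat r$ of a
return is allowed only in mode~$0$ and acts as~$\delta_{r,\bot}$.  The
copy~$\hat c$ of a call is allowed only in the modes $0$~and~$1$, acts
as~$\delta_c$, and sets the mode to~$1$.  Transitions that are not
allowed have weight~$0$.  The resulting dvpa assigns~$M(w)$ to~$\hat w$
for every~$w$, and $0$ to all other well-matched words.  It has three
times as many states, at most one more entry state, and its transitions
can be evaluated in constant time.  From now on, equivalence therefore
means agreement on~$W$.

\section{Summaries}
\label{sec:sum}

We first express equivalence by systems of equations, and then give a
local condition under which a subsystem already implies the whole
system.

\begin{quote}
  \emph{In Sections~\ref{sec:sum}--\ref{sec:equiv}, let $M = (Q,
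    \Sigma, \Gamma, \delta, \pi, q_0, F)$ and $M' = (Q', \Sigma,
    \Gamma', \delta', \pi', q'_0, F')$ be dvpa with disjoint state sets
    and with entry states $P$~and~$P'$.  Let $V = Q \cup Q'$, $E = P
    \times P'$, and $e_0 = (q_0, q'_0)$.}
\end{quote}

\begin{defi}
  An \emph{equation} is an expression $sq \doteq s'q'$ with $s, s' \in
  S$, $q \in Q$, and $q' \in Q'$.  A mapping $\varphi \colon V \to S$
  \emph{solves} it if $s \cdot \varphi(q) = s' \cdot \varphi(q')$.  A
  set~$B$ of equations \emph{entails} an equation~$\alpha$, written $B
  \models \alpha$, if every common solution of~$B$ solves~$\alpha$.
\end{defi}

Entailment is transitive: if $B$~entails every member of~$B'$ and $B'
\models \alpha$, then $B \models \alpha$.  A \emph{transfer} is a pair
$\theta = (f, f')$ of weighted maps on $Q$~and~$Q'$.  It acts on
equations by
\[ \theta(sq \doteq s'q') = \bigl( (st)\,y \doteq (s't')\,y' \bigr)
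   \enspace, \]
where $f(q) = (t, y)$ and $f'(q') = (t', y')$.  The next lemma is the
reason why an equation that is redundant once is redundant in every
context.

\begin{lem}
  \label{lm:transfer}
  If $B \models \alpha$, then $\theta(B) \models \theta(\alpha)$ for
  every transfer~$\theta$.
\end{lem}

\begin{proof}
  Let $\theta = (f, f')$, and let $\varphi$ solve~$\theta(B)$.  For $x
  \in V$ we set $\psi(x) = t \cdot \varphi(y)$, where $(t, y)$ is the
  image of~$x$ under $f$~or~$f'$.  Then $\psi$~solves an
  equation~$\beta$ if and only if $\varphi$~solves~$\theta(\beta)$.
  Thus $\psi$~solves~$B$ and hence~$\alpha$, which means that
  $\varphi$~solves~$\theta(\alpha)$.
\end{proof}

Each word $w \in W$ gives the transfer $\theta_w = (\delta_w,
\delta'_w)$.

\begin{defi}
  For $e = (p, p') \in E$ and $w \in W$, let $\eq(e, w) = \theta_w(1p
  \doteq 1p')$.  The \emph{summary} of~$e$ is $\Sum(e) = \{\eq(e, w)
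  \mid w \in W\}$.
\end{defi}

The mapping $F \cup F' \colon V \to S$ solves $\eq(e_0, w)$ exactly
when $M(w) = M'(w)$.  Consequently,
\begin{equation}
  \label{eq:goal}
  \text{$M$ and $M'$ are equivalent} \iff
  \text{$F \cup F'$ solves $\Sum(e_0)$} \enspace.
\end{equation}

We also need the transfer that leads from a callee back to its caller.
Let $\alpha = (sq \doteq s'q')$, $c \in \Sc$, and $r \in \Sr$, and let
$\delta_c(q) = (t, p)$ and $\delta'_c(q') = (t', p')$.  The call enters
the pair $\ent(\alpha, c) = (p, p') \in E$.  The
transfer~$\eta_{\alpha,c,r}$ sends
\begin{align*}
  x \in Q &\text{ to } (stz, y), &&\text{where }
  \delta_{r, \pi_c(q)}(x) = (z, y), \text{ and} \\
  x' \in Q' &\text{ to } (s't'z', y'), &&\text{where }
  \delta'_{r, \pi'_c(q')}(x') = (z', y').
\end{align*}
Since $S$~is commutative, \eqref{eq:call} yields for every $v \in W$
\begin{equation}
  \label{eq:eta}
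  \theta_{cvr}(\alpha) = \eta_{\alpha,c,r} \bigl( \eq(\ent(\alpha, c),
  v) \bigr) \enspace.
\end{equation}
The same equation is thus a transfer of the caller's equation on the
left and a transfer of the callee's equation on the right.  This lets
us apply Lemma~\ref{lm:transfer} to each of them in turn.

\begin{defi}
  \label{df:closed}
  A family $(B_e)_{e \in E}$ of sets of equations is \emph{closed} if
  for every $e \in E$
  \begin{enumerate}
  \item[(C1)] $B_e \models \eq(e, \varepsilon)$,
  \item[(C2)] $B_e \models \theta_a(\alpha)$ for all $\alpha \in B_e$
    and $a \in \Si$, and
  \item[(C3)] $B_e \models \eta_{\alpha,c,r}(\beta)$ for all $\alpha
    \in B_e$, $c \in \Sc$, $r \in \Sr$, and $\beta \in
    B_{\ent(\alpha,c)}$.
  \end{enumerate}
\end{defi}

\begin{thm}
  \label{thm:closed}
  If $(B_e)_{e \in E}$ is closed, then $B_e \models \eq(e, w)$ for all
  $e \in E$ and $w \in W$.
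\end{thm}

\begin{proof}
  We use induction on the length of~$w$, simultaneously for all~$e$.
  The case $w = \varepsilon$ is~(C1).  Otherwise $w = uz$ with $u \in
  W$, where $z \in \Si$ or $z = cvr$ for some $c \in \Sc$, $v \in W$,
  and $r \in \Sr$.  The induction hypothesis gives $B_e \models \eq(e,
  u)$, so by Lemma~\ref{lm:transfer}
  \[ \theta_z(B_e) \models \theta_z(\eq(e, u)) = \eq(e, w) \enspace. \]
  By transitivity it remains to show $B_e \models \theta_z(\alpha)$ for
  every $\alpha \in B_e$.  If $z \in \Si$, then this is~(C2).

  Let $z = cvr$ and $e' = \ent(\alpha, c)$.  Since $v$~is shorter
  than~$w$, the induction hypothesis gives $B_{e'} \models \eq(e', v)$.
  Lemma~\ref{lm:transfer} and~\eqref{eq:eta} yield
  \[ \eta_{\alpha,c,r}(B_{e'}) \models \eta_{\alpha,c,r}(\eq(e', v)) =
     \theta_z(\alpha) \enspace. \]
  By~(C3) the set~$B_e$ entails every member of
  $\eta_{\alpha,c,r}(B_{e'})$.  Hence $B_e \models \theta_z(\alpha)$.
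\end{proof}

\begin{exa}
  \label{ex:run}
  Let $S = \mathbb Q$, $\Si = \{a\}$, $\Sc = \{c\}$, and $\Sr = \{r\}$.
  Both automata push their current state on~$c$ and resume it on~$r$.
  The dvpa~$M$ has the states $x_0, x_1$, the initial state~$x_0$, and
  \[ \delta_a(x_i) = (2, x_{1-i}) \quad \delta_c(x_i) = (3, x_0) \quad
     \delta_{r,\gamma}(x_i) = (1, \gamma) \quad F(x_i) = 1 \enspace. \]
  The dvpa~$M'$ has the states $y_0, y_1, y_2$, the initial
  state~$y_0$, and
  \begin{gather*}
    \delta'_a(y_0) = (1, y_1) \qquad \delta'_a(y_1) = (1, y_2) \qquad
    \delta'_a(y_2) = (8, y_0) \\
    \delta'_c(y_j) = (1, y_0) \qquad \delta'_{r,\gamma}(y_j) = (3 \cdot
    2^j, \gamma) \qquad F'(y_j) = 2^j \enspace.
  \end{gather*}
  Here $E = \{e_0\}$.  The words $\varepsilon$, $a$, $a^2$, and~$a^3$
  give the equations
  \[ x_0 \doteq y_0 \qquad 2x_1 \doteq y_1 \qquad 4x_0 \doteq y_2
     \qquad 8x_1 \doteq 8y_0 \enspace. \]
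  The word~$a^4$ gives $16x_0 \doteq 8y_1$.  It reaches a new state of
  the product, but its equation is entailed by the previous four.
\end{exa}

\section{Pushing}
\label{sec:push}

To use Theorem~\ref{thm:closed} we have to test entailment quickly, and
we need a bound on the number of equations that can be new.  Both
follow from a normal form, in which the weights of the equations have
been moved into the states.

\begin{defi}
  A \emph{normal form} for a set~$B$ of equations consists of a mapping
  $\lambda \colon V \to S$ and a partition of $L = \{x \in V \mid
  \lambda(x) \neq 0\}$ into blocks with the following property.  The
  solutions of~$B$ are exactly the mappings~$\varphi$ that are~$0$
  outside~$L$ and for which every block~$K$ has a factor $z_K \in S$
  such that $\varphi(x) = \lambda(x) \cdot z_K$ for all $x \in K$.
\end{defi}

The empty set has the normal form in which $\lambda$~is constantly~$1$
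and all blocks are singletons.  We store a normal form in two arrays,
which hold $\lambda(x)$ and the name of the block~$[x]$ of each
state~$x$.  Algorithm~\ref{alg:insert} processes one further equation.

\begin{algorithm}[t]
  \begin{algorithmic}[1]
    \REQUIRE a set~$B$ with a normal form, and $\alpha = (sq \doteq
      s'q')$
    \ENSURE return `old' if $B \models \alpha$; otherwise add~$\alpha$
      to~$B$, update the normal form, and return `new'
    \smallskip\hrule\smallskip
    \STATE $t \gets s \cdot \lambda(q)$; $t' \gets s' \cdot
      \lambda(q')$ \COMMENT{pushed weights}
    \IF{$t = t'$ and ($t = 0$ or $[q] = [q']$)}
      \RETURN old \COMMENT{complexity: $\Oh(1)$}
    \ENDIF
    \IF{$t \neq 0$ and $t' \neq 0$ and $[q] \neq [q']$}
      \STATE multiply~$\lambda$ on~$[q']$ by $t \cdot (t')^{-1}$; merge
        $[q]$ and $[q']$
    \ELSE
      \STATE $K \gets [q]$ if $t \neq 0$, and $K \gets [q']$ otherwise
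      \STATE set $\lambda$ to~$0$ on~$K$; remove the block~$K$
    \ENDIF
    \STATE $B \gets B \cup \{\alpha\}$
    \RETURN new \COMMENT{complexity: $\Oh(\abs V)$}
  \end{algorithmic}
  \caption{\textsc{Insert}: Add an equation unless it is entailed.}
  \label{alg:insert}
\end{algorithm}

\begin{lem}
  \label{lm:insert}
  Algorithm~\ref{alg:insert} is correct.  It answers `old' in
  time~$\Oh(1)$ and `new' in time~$\Oh(\abs V)$.  In any sequence of
  calls that starts from the empty set, it answers `new' at most
  $\abs V$~times.
\end{lem}

\begin{proof}
  Consider the solution~$\varphi$ of~$B$ with the factors~$z_K$.
  Under~$\varphi$, the left side of~$\alpha$ is~$0$ if $t = 0$, and it
  is $t \cdot z_{[q]}$ otherwise.  The same holds for the right side
  with $t'$~and~$q'$.  We distinguish four cases.
  \begin{itemize}
  \item Let $t = t' = 0$, or let $t = t' \neq 0$ and $[q] = [q']$.
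    Then the two sides agree for all factors, so $B \models \alpha$.
  \item Let $t$~and~$t'$ be non-zero and $[q] \neq [q']$.  Then
    $\varphi$~solves~$\alpha$ if and only if $z_{[q']} = t \cdot
    (t')^{-1} \cdot z_{[q]}$.  The rescaling and the merge perform this
    substitution.
  \item Let $t$~and~$t'$ be non-zero and different, and let $K = [q] =
    [q']$.  Since non-zero factors can be cancelled, $t \cdot z_K = t'
    \cdot z_K$ holds if and only if $z_K = 0$.
  \item Let exactly one of $t$~and~$t'$ be non-zero, and let $K$ be the
    block of the corresponding state.  Since $S$~has no zero divisors,
    $\varphi$~solves~$\alpha$ if and only if $z_K = 0$.
  \end{itemize}
  In the last two cases, the removal of~$K$ imposes precisely $z_K =
  0$.  In the last three cases we have $B \not\models \alpha$, which is
  witnessed by the factor~$1$ for $[q]$ (second case) or~$K$ (other
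  cases) and the factor~$0$ for all remaining blocks.  Each of these
  cases needs one pass over the arrays and lowers the number of blocks
  by one.  Initially there are $\abs V$~blocks.
\end{proof}

\begin{exa}
  \label{ex:push}
  All four equations of Example~\ref{ex:run} are new, and each of them
  merges two blocks.  We end with a single block and
  \[ \lambda(x_0) = \lambda(x_1) = \lambda(y_0) = 1 \qquad \lambda(y_1)
     = 2 \qquad \lambda(y_2) = 4 \enspace. \]
  The pushed weights of $16x_0 \doteq 8y_1$ are $16 \cdot 1$ and $8
  \cdot 2$, so the answer for this equation is `old'.
\end{exa}

\section{Testing equivalence}
\label{sec:equiv}

We can now compute a closed family by saturation, which is done in
Algorithm~\ref{alg:equiv}.  For every $e \in E$ it keeps a set~$B_e$
with its normal form, the list~$D_e$ of those members of~$B_e$ that
have been explored, and the list~$C_e$ of the callers of~$e$ found so
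far.  The operation $\textsc{Add}(e, \alpha)$ runs
$\textsc{Insert}(B_e, \alpha)$ and, if the answer is `new', puts~$(e,
\alpha)$ into the work list~$U$.

\begin{algorithm}[t]
  \begin{algorithmic}[1]
    \REQUIRE dvpa $M$ and $M'$
    \ENSURE decide whether $M$ and $M'$ agree on all well-matched words
    \smallskip\hrule\smallskip
    \STATE let $U$ and all $B_e$, $C_e$, $D_e$ with $e \in E$ be empty
      \COMMENT{complexity: $\Oh(\abs E \abs V)$}
    \STATE $\textsc{Add}(e, \eq(e, \varepsilon))$ for all $e \in E$
      \label{ln:init}
    \WHILE{$U$ is not empty}
      \STATE remove some $(e, \alpha)$ from~$U$
      \STATE $\textsc{Add}(e, \theta_a(\alpha))$ for all $a \in \Si$
        \label{ln:int}
      \STATE append $\alpha$ to~$D_e$
      \FORALL{$(d, \beta, c) \in C_e$ and $r \in \Sr$}
        \STATE $\textsc{Add}(d, \eta_{\beta,c,r}(\alpha))$
          \label{ln:callee} \COMMENT{$\alpha$ as callee}
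      \ENDFOR
      \FORALL{$c \in \Sc$}
        \STATE $e' \gets \ent(\alpha, c)$; append $(e, \alpha, c)$
          to~$C_{e'}$
        \FORALL{$\beta \in D_{e'}$ and $r \in \Sr$}
          \STATE $\textsc{Add}(e, \eta_{\alpha,c,r}(\beta))$
            \label{ln:caller} \COMMENT{$\alpha$ as caller}
        \ENDFOR
      \ENDFOR
    \ENDWHILE
    \RETURN whether $F \cup F'$ solves~$B_{e_0}$
      \COMMENT{complexity: $\Oh(\abs V)$}
  \end{algorithmic}
  \caption{The equivalence test.}
  \label{alg:equiv}
\end{algorithm}

\begin{lem}
  \label{lm:correct}
  Algorithm~\ref{alg:equiv} terminates and is correct.
\end{lem}

\begin{proof}
  By Lemma~\ref{lm:insert}, at most $\abs E \abs V$ pairs ever
  enter~$U$, so the algorithm terminates.

  Next, $B_e \subseteq \Sum(e)$ holds for all~$e$ at all times.  This
  is clear for Line~\ref{ln:init}.  If $\alpha = \eq(e, u)$, then
  $\theta_a(\alpha) = \eq(e, ua)$.  If in addition $\beta =
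  \eq(\ent(\alpha, c), v)$, then $\eta_{\alpha,c,r}(\beta) = \eq(e,
  ucvr)$ by~\eqref{eq:eta}.  This covers Lines \ref{ln:int},
  \ref{ln:callee}, and~\ref{ln:caller}.

  Finally, the family is closed upon termination.  After
  $\textsc{Add}(e, \alpha)$ we have $B_e \models \alpha$, and this
  persists because $B_e$~only grows.  Every member of~$B_e$ is
  eventually removed from~$U$, so Lines \ref{ln:init}~and~\ref{ln:int}
  establish (C1)~and~(C2).  For~(C3), let $\alpha \in B_e$, $c \in
  \Sc$, $e' = \ent(\alpha, c)$, and $\beta \in B_{e'}$.  At some point
  $(e, \alpha, c)$ is appended to~$C_{e'}$, and at some point
  $\beta$~is appended to~$D_{e'}$.  The loop that follows the later of
  these two events executes $\textsc{Add}(e,
  \eta_{\alpha,c,r}(\beta))$ for all $r \in \Sr$.

  Thus $B_{e_0}$ is a subset of~$\Sum(e_0)$ that entails all
  of~$\Sum(e_0)$ by Theorem~\ref{thm:closed}.  The two sets have the
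  same solutions, and the answer is correct by~\eqref{eq:goal}.
\end{proof}

\begin{thm}
  \label{thm:main}
  Equivalence of $M$~and~$M'$ can be decided in time
  \[ \Oh \bigl( \abs\Sigma^2 \cdot \abs P \cdot \abs{P'} \cdot (\abs Q
     + \abs{Q'})^2 \bigr) \]
  with working space $\Oh \bigl( \abs\Sigma \cdot \abs P \cdot \abs{P'}
  \cdot (\abs Q + \abs{Q'}) \bigr)$.
\end{thm}

\begin{proof}
  We have $\abs{B_e} \leq \abs V$ by Lemma~\ref{lm:insert}.  Hence the
  lists~$C_e$ contain at most $\abs E \abs V \abs\Sc$ triples in total.
  Together with the equations and the normal forms this gives the space
  bound.  Each triple in~$C_e$ is combined exactly once with each
  member of~$D_e$ and each return.  Lines
  \ref{ln:callee}~and~\ref{ln:caller} are therefore executed at most
  $\abs E \abs V^2 \abs\Sc \abs\Sr$ times, and Line~\ref{ln:int} makes
  at most $\abs E \abs V \abs\Si$ calls of \textsc{Add}.  The argument
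  of each call is computed with a constant number of look-ups and
  multiplications, because a transfer is evaluated at only two states.
  A call with the answer `old' takes constant time.  The at most $\abs
  E \abs V$ calls with the answer `new' take time~$\Oh(\abs E \abs
  V^2)$ altogether.  Correctness is Lemma~\ref{lm:correct}.
\end{proof}

If we record from which equations and letters each stored equation was
obtained, then a negative answer comes with a straight-line program for
a distinguishing word.  Together with the reduction to well-matched
words we obtain the announced bounds.

\begin{cor}
  \label{cor:main}
  Over a fixed input alphabet, equivalence of two dvpa with at most
  $n$~states can be decided in time~$\Oh(n^4)$ and working
  space~$\Oh(n^3)$.  The time is~$\Oh(n^3)$ if one of them has a
  bounded number of entry states, and $\Oh(n^2)$ if both do.
\end{cor}

\begin{exa}
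  Let $\alpha = (sx_i \doteq s'y_j)$ and $\beta = (tx_h \doteq
  t'y_\ell)$ be any two of the four equations of Example~\ref{ex:run}.
  Then $s = 2^j s'$ and $t = 2^\ell t'$.  The equation
  $\eta_{\alpha,c,r}(\beta)$ is $(3st)\,x_i \doteq (3 \cdot 2^\ell
  s't')\,y_j$, and with~$\lambda$ from Example~\ref{ex:push} both of
  its pushed weights are~$3st$.  So the four equations already form a
  closed family.  Since $F \cup F' = \lambda$ solves them, the two
  automata agree on all well-matched words.
\end{exa}

\section{Testing inclusion}
\label{sec:incl}

The bound $\abs{B_e} \leq \abs V$ depends on the symmetry of equations
and has no counterpart for implications.  We close with evidence that
inclusion is indeed harder.  The following construction distributes the
registers of a clique-testing pushdown automaton, as used
in~\cite{HKP21}, over several dvpa that communicate only through their
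common input.

\begin{lem}
  \label{lm:clique}
  Let $k, m \geq 1$ be fixed.  Given a simple undirected graph~$G$ with
  $N$~vertices, we can construct in time~$\Oh(N^{k+2})$ unweighted dvpa
  $M_1, \dotsc, M_m$ with $\Oh(N^k)$~states and $\Oh(N)$~letters and
  stack symbols such that $L(M_1) \cap \dotsb \cap L(M_m) \neq
  \emptyset$ if and only if $G$~has a clique of size~$3km$.  All their
  transitions have weight~$1$.
\end{lem}

\begin{proof}
  For each vertex there is a call, a return, an internal letter, and a
  stack symbol.  Let $\ell = km$.  We use registers $R_1, \dotsc,
  R_\ell$ that hold vertices.  The dvpa~$M_j$ \emph{owns} the
  registers~$R_i$ with $(j-1)k < i \leq jk$.  Its state consists of
  their contents and the current input position.  It accepts only words
  that consist of nine segments of length~$\ell$ with the following
  types of letters.
  \begin{center}
    \small
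    \begin{tabular}{l|ccccccccc}
      segment & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 \\ \hline
      letters & $\Si$ & $\Sc$ & $\Sc$ & $\Sr$ & $\Si$ & $\Sc$ & $\Sr$ &
        $\Si$ & $\Sr$ \\
      action & load & check & join & load & check & join & load & check
        & join
    \end{tabular}
  \end{center}
  Every call pushes its vertex, and every return tests that it pops its
  own vertex.  In addition, when the $i$-th letter of a segment carries
  the vertex~$x$, the automaton performs the action of that segment:
  \begin{itemize}
  \item \emph{load}: it stores~$x$ in~$R_i$ if it owns~$R_i$;
  \item \emph{check}: it tests $R_i = x$ if it owns~$R_i$, and it tests
    that $x$~is adjacent to each of its registers~$R_h$ with $h \neq
    i$;
  \item \emph{join}: it tests that $x$~is adjacent to each of its
    registers.
  \end{itemize}
  A failed test or an unexpected letter leads to a non-final sink, and
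  the states at position~$9\ell$ are final.  There are at most $(9\ell
  + 1) N^k + 1$ states and $\Oh(N^{k+2})$ transitions.

  Suppose that all automata accept a word, and let $X$, $Y$, and~$Z$ be
  the vertex sequences of its segments 1, 4, and~7.  Every register has
  an owner.  Thus the segments 2, 5, and~8 repeat $X$, $Y$, and~$Z$,
  and they certify that each of these lists a clique of size~$\ell$.
  The stack forces the segments 3, 6, and~9 to be the reversals of $Y$,
  $Z$, and~$X$.  While they are read, the registers hold $X$, $Y$,
  and~$Z$, respectively.  Hence the three cliques are completely joined
  to each other.  Since $G$~has no loops, they form a clique of
  size~$3\ell$.  Conversely, if we split a clique of size~$3\ell$ into
  three sequences $X$, $Y$, and~$Z$ of length~$\ell$, then the word
  with the segments just described passes all tests.
\end{proof}

The \emph{clique hypothesis}~\cite{ABV15} states that for no $K \geq 3$
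and $\epsilon > 0$ can cliques of size~$K$ be detected in
time~$\Oh(N^{\omega K/3 - \epsilon})$, or by a combinatorial algorithm
in time~$\Oh(N^{K - \epsilon})$.\footnote{As usual, `combinatorial' is
  an informal term for algorithms that avoid fast matrix
  multiplication.  The reduction itself and the first statement of
  Theorem~\ref{thm:lower} do not depend on this notion or on the
  hypothesis.}

\begin{thm}
  \label{thm:lower}
  Suppose that inclusion for unweighted dvpa with at most $n$~states
  and at most $g$~letters and stack symbols can be decided in
  time~$\Oh(n^b g^d)$ for constants $b \geq 1$ and $d \geq 2$.  Then
  cliques of size~$6k$ can be detected in time~$\Oh(N^{bk+d})$ for
  every~$k$.  Under the clique hypothesis we thus have $b \geq
  2\omega$, and $b \geq 6$ for combinatorial algorithms.  The same
  statements hold for equivalence with $3k$, $\omega$, and~$3$ in place
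  of $6k$, $2\omega$, and~$6$.
\end{thm}

\begin{proof}
  For inclusion we apply Lemma~\ref{lm:clique} with $m = 2$.  Since all
  transitions have weight~$1$, exchanging the final and the non-final
  states of~$M_2$ gives a dvpa~$\overline{M_2}$ for the complement
  of~$L(M_2)$.  The graph has no clique of size~$6k$ if and only if
  $L(M_1) \subseteq L(\overline{M_2})$.  For equivalence we take $m =
  1$ and compare~$M_1$ with a dvpa for the empty language.  In both
  cases the total time is $\Oh(N^{k+2} + N^{bk+d}) = \Oh(N^{bk+d})$.
  If $b < m\omega$, then $bk + d \leq m\omega k - 1$ for large~$k$,
  which contradicts the hypothesis for $K = 3km$.  The reduction is
  combinatorial, so the same argument with~$3$ in place of~$\omega$
  proves the remaining claims.
\end{proof}

Under the hypothesis, the exponent of the product construction is
therefore optimal among combinatorial inclusion tests, whereas
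Theorem~\ref{thm:main} achieves $b = 4$ and $d = 2$ for equivalence.

\end{document}
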